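\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{ques}[equation]{Question}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{exam}[equation]{Example}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\uHH}{\operatorname{\underline{HH}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\BAR}{\operatorname{Bar}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Z}{\mathbb{Z}}
\def\k{\mathbf{k}}
\def\o{\otimes}

\begin{document}
\title{Calculus and BV structures on stable Hochschild cohomology
without periodicity}
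\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the stable Hochschild cohomology and homology of every
Frobenius algebra over a commutative ring form a calculus, with a
selfadjoint Connes differential. It follows that the stable Hochschild
cohomology of every Calabi-Yau Frobenius algebra is a Batalin-Vilkovisky
algebra whose differential is selfadjoint for the Frobenius form. This
removes the periodicity hypothesis from the main theorem of Eu and Schedler
and answers both of their questions. The calculus exists, more generally,
for every algebra which is finitely generated and projective over the base
ring. We obtain it from the Hochschild complexes of the second kind of a dg
Leavitt algebra.
\end{abstract}
\tableofcontents

\section{Introduction}

Let $A$ be a Frobenius algebra over a commutative ring $\k$. Eu and
Schedler \cite{ES} studied its stable Hochschild cohomology
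$\uHH^\bullet(A)$ and homology $\uHH_\bullet(A)$, which extend the usual
groups to all integer degrees in the manner of Tate. Their main theorem says
that $\uHH^\bullet(A)$ is a Batalin-Vilkovisky (BV) algebra when $A$ is
Calabi-Yau (CY) Frobenius and \emph{periodic}. Periodicity is needed because
they construct the operations in negative degrees by inverting a class of
positive degree.

At the end of \cite[\S 2.3]{ES} they propose a formula $\hat B$ for the
Connes differential in all degrees, and ask two questions. Does this formula
hold for all periodic CY Frobenius algebras, so that the BV differential is
always selfadjoint? For which Frobenius algebras does it extend the usual
calculus on Hochschild (co)homology? The answers are ``yes'' and ``all of
them''. Over an arbitrary commutative ring, we prove the following.
\begin{itemize}
\item For \emph{every} algebra $A$ which is finitely generated and
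projective over $\k$, the pair $(\uHH^\bullet(A),\uHH_\bullet(A))$ is a
calculus with differential $\hat B$, extending the usual one (Theorem
\ref{main}).
\item If $A$ is Frobenius, then $\hat B$ is selfadjoint (Theorem
\ref{adj}). If $A$ is also periodic, the calculus is that of \cite{ES}
(Corollary \ref{per}).
\item If $A$ is CY Frobenius of any dimension, periodic or not, then
$\uHH^\bullet(A)$ is a BV algebra with selfadjoint differential (Theorem
\ref{bv}). The BV structure also exists for stably CY algebras which are not
Frobenius (Example \ref{gor}).
\end{itemize}

The closest later results are over a field. Wang \cite{W} constructed a
Gerstenhaber bracket on the singular Hochschild cohomology of any algebra,
and a BV structure when the algebra is symmetric; see also \cite{RW} and,
for the underlying complex in a categorical setting, \cite{GGW}. Itagaki,
Sanada and Usui \cite{ISU}, building on \cite{LZZ,V}, obtained a BV
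structure when the Nakayama automorphism is diagonalizable. Their
differential is a twisted Connes operator rather than the one in \cite{ES},
and their hypothesis already fails for preprojective algebras of type $A_n$,
$n\ge2$, in characteristic two.

Over an algebraically closed field, Keller \cite{K} and
Wang--Arunachalam--Keller \cite{WAK} identify our two graded spaces with the
Hochschild cohomology and homology of the dg singularity category, up to a
shift. These carry a calculus, but comparing it with the calculus of $A$
involves the compatibility of Keller's isomorphism with brackets, which he
conjectured (see \cite{CLW} for some cases). Moreover, the identification
fails over a general base: an inseparable field extension has zero
singularity category and nonzero stable Hochschild groups.

Our method is to use a dg Leavitt algebra $L$, as constructed by Chen and
Wang \cite{CW}, in place of the singularity category. Leavitt algebras were
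used to study singular Hochschild cochains of radical square zero algebras
in \cite{CLW}. Our $L$ may well be acyclic. However, its Hochschild
complexes \emph{of the second kind} \cite{PP} compute the stable groups of
$A$, and the classical calculus identities hold on these complexes. The main
work is to identify the resulting operations with the expected ones.

As in \cite{ES}, the BV identity includes a term $\Delta(1)$. We do not
prove that it can always be made to vanish; \S\ref{unit} discusses this.

\subsection{Definitions and notation}
Throughout, $\k$ is a commutative ring and $\o=\o_\k$. A $\k$-algebra is
\emph{finite} if it is finitely generated and projective as a $\k$-module.
We put $A^*=\Hom_\k(A,\k)$, with $(a\varphi b)(x)=\varphi(bxa)$. A bimodule
is \emph{left projective} if it is finitely generated and projective as a
left module. Degrees $|\cdot|$ are cohomological, so homological degree $n$
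means degree $-n$. We use the Koszul sign rule, and $[\,,]$ denotes the
graded commutator.

Let $R$ be a dg algebra, $C$ a dg coalgebra, $\tau:C\to R$ a twisting
cochain, and $M$ a dg bimodule. The convolution algebra $\Hom(C,R)$ acts on
both sides of $\Hom(C,M)$, and on $M\o C$ by
\[
(m\o c)\cdot f=\pm\, mf(c')\o c'',\qquad
f\cdot(m\o c)=\pm f(c'')m\o c'.
\]
Adding $[\tau,-]$ to the differentials gives the twisted complexes, whose
differentials we call $D$. The Hochschild complexes $C^\bullet(R,M)$ and
$C_\bullet(R,M)$ arise from $C=\BAR R=\bigoplus_n(sR)^{\o n}$ and the
twisting cochain $t[r]=r$. We always use their normalized versions. The
contraction and the Gerstenhaber bracket are
\[
i_fx=(-1)^{|f||x|}x\cdot f,\qquad
\{f,g\}=f\hat g-(-1)^{(|f|-1)(|g|-1)}g\hat f,
\]
where $\hat g$ is the coderivation with $t\hat g=g$. For an ungraded algebra
$A$, we have $D=-b$ on chains, with $b$ the usual Hochschild boundary, and
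\begin{align}
z[a_1|\cdots|a_n]\cdot f&=(-1)^{nr}\,z\,f[a_1|\cdots|a_r]\,
[a_{r+1}|\cdots|a_n]\qquad(|f|=r),\label{cap}\\
B(a_0[a_1|\cdots|a_n])&=\sum_{j=0}^n(-1)^{nj}\,
1[a_j|\cdots|a_n|a_0|\cdots|a_{j-1}].\label{connes}
\end{align}

\begin{defn}
A \emph{calculus} consists of a Gerstenhaber algebra $\mathcal V$, a graded
module $\mathcal W$ with action $a\mapsto i_a$, and an operator $B$ of
degree $-1$ on $\mathcal W$, such that $B^2=0$ and
\begin{equation}\label{cartan}
[i_a,[B,i_b]]=i_{\{a,b\}}.
\end{equation}
\end{defn}
The other axioms in \cite[\S 2.3]{ES} follow formally on putting
$\mathcal L_a=[B,i_a]$.

\begin{defn}
A \emph{BV differential} on a Gerstenhaber algebra is an operator $\Delta$
of degree $-1$ with $\Delta^2=0$ and
\begin{equation}\label{bvid}
(-1)^{|a|+1}\{a,b\}=\Delta(ab)-\Delta(a)b-(-1)^{|a|}a\Delta(b)+\Delta(1)ab.
\end{equation}
\end{defn}

\begin{defn}[\cite{ES}]
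A finite algebra $A$ is \emph{Frobenius} if $A^*=A\lambda$ is free as a left
module on some $\lambda$. Then $\lambda a=\eta(a)\lambda$ for the Nakayama
automorphism $\eta$, and the bimodule $A^*$ has inverse
$A^\vee=\Hom_{A^e}(A,A^e)$. The algebra is \emph{CY Frobenius of dimension
$m$} if $A^\vee\simeq\Omega^{m+1}A$ in the stable category of bimodules, and
\emph{periodic} if $A\simeq\Omega^nA$ there for some $n>0$. We do not
require $m$ to be minimal.
\end{defn}

\section{General theory}
In this section $A$ is any finite algebra. We first define the stable groups
and state the main theorem. Its proof occupies
\S\S\ref{leavitt}--\ref{calc}. Two general facts about complexes of the
second kind are placed in Appendix \ref{app}.

\subsection{Stable Hochschild (co)homology}
For a bimodule $M$, define $\Omega M$ by the $\k$-split exact sequence
\begin{equation}\label{omega}
0\to\Omega M\to M\o A\to M\to0 .
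\end{equation}
As a left module, $\Omega M\cong M\o(A/\k)$. If $M$ is left projective, then
so is $\Omega M$, and $M\o A$ is a projective bimodule. Using the connecting
maps $\delta$, put
\[
\uHH^n(A,M)=\varinjlim_p\HH^{n+p}(A,\Omega^pM),\qquad
\uHH^\bullet(A)=\uHH^\bullet(A,A).
\]
The latter is the singular Hochschild cohomology of \cite{W}.

Let $K$ be a left projective bimodule and $M=A^*\o_AK$. Choose dual bases
$x_j,x_j^*$ of $A$. The map $N(z)=\sum_jx_j^*\o zx_j$ from $K$ to $M$ kills
commutators and has central image. So we have a complex $(\hat C(K),\hat b)$,
\begin{equation}\label{two}
\cdots\xrightarrow{b}C_1(A,K)\xrightarrow{b}C_0(A,K)\xrightarrow{N}
C^0(A,M)\xrightarrow{D}C^1(A,M)\xrightarrow{D}\cdots,
\end{equation}
with $C^r(A,M)$ in homological degree $-1-r$. Its homology is denoted by
$\uHH_\bullet(A,K)$, and $\uHH_\bullet(A)=\uHH_\bullet(A,A)$. In keeping
with the equality $D=-b$ on chains, its connecting maps are formed using
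$-\hat b$.

For $K=A$, we identify $C^r(A,A^*)$ with $C_r(A,A)^*$ by
$\varphi(a_0[a_1|\cdots|a_r])=\varphi[a_1|\cdots|a_r](a_0)$. The operator
proposed in \cite{ES} is, in homological degree $n$,
\begin{equation}\label{Bhat}
\hat B=B\quad(n\ge0),\qquad \hat B=0\quad(n=-1),\qquad
\hat B\varphi=(-1)^n\varphi\circ B\quad(n\le-2).
\end{equation}
It anticommutes with $\hat b$ and has square zero.

\begin{lemma}\label{vanish}
Let $K$ be left projective and $M=A^*\o_AK$.
\begin{enumerate}
\item[(i)] If $K$ is a projective bimodule, then $\hat C(K)$ is acyclic.
\item[(ii)] The map $\HH^n(A,M)\to\uHH^n(A,M)$ is bijective for $n\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The bimodule $A^*\o A=\Hom_\k(A,A)$ has Hochschild cohomology
$\Ext^\bullet_{A^{\mathrm{op}}}(A,A)$, which is $A$ in degree zero and
vanishes otherwise.

(i) We may take $K=A\o A$. Its Hochschild homology is $A$ in degree zero,
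via $p\o q\mapsto qp$, and $N(p\o q)$ is the map $x\mapsto qpx$. So $N$
induces an isomorphism between the only two nonzero groups.

(ii) As a left module, $\Omega^pM$ is a summand of a finite sum of copies of
$A^*$. Hence $\Omega^pM\o A$ has no cohomology in positive degrees, and all
maps in the direct system are bijective.
\end{proof}

Every class in $\uHH^\bullet(A,K)$ can be written as
\begin{equation}\label{rep}
\delta^{-j}f_*\delta^i(1),\qquad
f\in\Hom_{A^e}(\Omega^iA,\Omega^jK),\quad i,j\ge0,
\end{equation}
since $\Hom_{A^e}(\Omega^iA,-)$ surjects onto $\HH^i(A,-)$. For $K=A$, the
Yoneda product with this class $a$, and the contraction $i_a$, are the
operators $\delta^{-j}f_*\delta^i$ on $\uHH^\bullet(A)$ and
$\uHH_\bullet(A)$ respectively.

When $A$ is Frobenius, these groups and operations are those of
\cite[\S 2.1]{ES}. Indeed, $\Omega$ is then a stable autoequivalence, and
our groups vanish on projectives and agree with the usual ones in positive
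degrees. The complex $\hat C(A)$ is the two-sided bar complex of \cite{ES},
except that the form $N$ is transposed there. This amounts to applying a
power of $\eta$ to the negative half, which commutes with $\hat B$.

\begin{thm}\label{main}
Let $A$ be a finite algebra over a commutative ring. There is a bracket on
$\uHH^\bullet(A)$ which, together with the Yoneda product, the contraction
and $\hat B$, makes $(\uHH^\bullet(A),\uHH_\bullet(A))$ a calculus.

This calculus extends the usual one: $\HH^\bullet(A)\to\uHH^\bullet(A)$ is a
map of Gerstenhaber algebras, and $\uHH_\bullet(A)\to\HH_\bullet(A)$
commutes with the Connes differentials and with contraction by
$\HH^\bullet(A)$.
\end{thm}

\subsection{The Leavitt algebra}\label{leavitt}
We may replace $A$ by $\k\times A$. Indeed, a projective bimodule resolution
of $\k\times A$ is the sum of $\k$ and a resolution of $A$, so the stable
groups and Yoneda operations do not change. Also,
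$\HH^\bullet(\k\times A)=\k\times\HH^\bullet(A)$ as Gerstenhaber algebras.
Finally, the projections give a homotopy equivalence from
$C_\bullet(\k\times A)$ to $\k\oplus C_\bullet(A)$ which commutes with $B$
and turns $N$ into $\mathrm{id}_\k\oplus N$.

Doing this twice, we assume from now on that $A=\k\oplus I$, where $I$ is an
ideal having $\k$ as a $\k$-module summand. Let $\epsilon\in A^*$ be the
augmentation. Choose dual bases $e_i,e_i^*$ of $I$, and identify $I^*$ with
the functionals on $A$ which kill $1$.

Let $V$ be a copy of $I^*$ in degree $1$, with $v_i\in V$ corresponding to
$e_i^*$. Let $T$ be the tensor algebra on $V$, and put
\[
\tau=\sum_iv_i\o e_i\in T\o A .
\]
The equation $d\tau+\tau^2=0$ defines a differential $d$ on $T$. For a
bimodule $M$, the complex $T\o M$ with $D=d+[\tau,-]$ is $C^\bullet(A,M)$.
Here, for $u_1,\dots,u_r\in V$,
\begin{equation}\label{ident}
(u_1\cdots u_r\o m)[a_1|\cdots|a_r]
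=(-1)^{r(r-1)/2}u_1(a_1)\cdots u_r(a_r)\,m .
\end{equation}

\begin{defn}
The \emph{Leavitt algebra} $L$ is generated by $T$ and by elements $y_a$ of
degree $-1$, depending linearly on $a\in I$, subject to
\[
y_au=u(a)\quad(u\in V),\qquad \sum_iv_iy_{e_i}=1 .
\]
We write $W\cong I$ for the module of generators $y_a$, and define $y_x$ for
all $x\in A$ by putting $y_1=0$.
\end{defn}

By \cite[Theorem 2.6]{CW}, multiplication identifies $L$ with the direct
limit of the modules $T\o W^{\o p}$ along the maps
$f\o w\mapsto\sum_ifv_i\o y_{e_i}\o w$. These maps are split injective.
Indeed, choose $a\in I$ and $u\in V$ with $u(a)=1$. The functional
$v\o y_b\mapsto v(a)u(b)$ then sends $\sum_i v_i\o y_{e_i}$ to $1$. In
particular $T\o M\subset L\o M$ for every $M$.

\begin{lemma}\label{der}
Every homogeneous linear map from $V$ to a graded $L$-bimodule extends
uniquely to a derivation $\partial$ of $L$. It satisfies
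\begin{equation}\label{dery}
\partial y_a=-(-1)^{|\partial|}\sum_iy_a\,\partial(v_i)\,y_{e_i}.
\end{equation}
Consequently $\ker(L\o L\to L)\cong L\o V\o L$ as graded bimodules.
\end{lemma}
\begin{proof}
Apply $\partial$ to the constant $y_av_i$, multiply on the right by
$y_{e_i}$, and sum. This forces \eqref{dery}. Conversely, \eqref{dery} gives
$\partial(y_au)=0$ and $\partial(\sum v_iy_{e_i})=0$. The last statement
follows because $\ker(L\o L\to L)$ represents derivations.
\end{proof}

Thus $d$ extends to $L$, and $d^2=0$ by uniqueness. From \eqref{dery},
\begin{equation}\label{dy}
dy_a=-\sum_iv_iy_{ae_i},\qquad y_b\,dy_a=-y_{ab}\qquad(a,b\in I).
\end{equation}
We give $L\o M$ the differential $D=d+[\tau,-]$.

\begin{prop}\label{model}
For every bimodule $M$, the complex $L\o(M\o A)$ is acyclic and
$H^\bullet(L\o M)=\uHH^\bullet(A,M)$.
\end{prop}
\begin{proof}
Identify $W\o M$ with $\Omega M$ by $y_a\o m\mapsto m\o a-ma\o1$, and split
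\eqref{omega} by $m\mapsto m\o 1$. The connecting map is then
\[
L\o M\to L\o\Omega M,\qquad
l\o m\mapsto-(-1)^{|l|}\sum_ilv_i\o y_{e_i}\o m .
\]
It is bijective: the relations of $L$ say that multiplication $L\o W\to L$
is inverse to $l\mapsto\sum lv_i\o y_{e_i}$. So its cone $L\o(M\o A)$ is
acyclic. The same formula gives the connecting map for $T$. The description
of $L$ as a direct limit therefore exhibits $L\o M$ as the direct limit of
the shifted complexes $T\o\Omega^pM$.
\end{proof}

Multiplication in $L$ gives chain maps
$(L\o M)\o(L\o M')\to L\o(M\o_AM')$. They are natural, and satisfy
\begin{equation}\label{leib}
\delta(xy)=\delta(x)y,\qquad\text{respectively}\qquad
\delta(xy)=(-1)^{|x|}x\,\delta(y),
\end{equation}
for a $\k$-split exact sequence in the first, respectively second, variable
which remains so after tensoring. Let $a\in\uHH^\bullet(A)$ be as in
\eqref{rep}. Then \eqref{leib} gives
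\begin{equation}\label{yoneda}
ab=\delta^{-j}f_*\delta^i(b),\qquad
wa=(-1)^{|a||w|}\delta^{-j}(1\o f)_*\delta^i(w)
\end{equation}
for $b\in\uHH^\bullet(A)$ and $w\in\uHH^\bullet(A,M)$. In particular, the
product on $H^\bullet(L\o A)$ is the Yoneda product.

\subsection{Comparison with the two-sided complex}
We regard elements of $L\o A^*$ as functions $A\to L$. Let $K$ be left
projective and $M=A^*\o_AK$. For $z\in K$ and $a_1,\dots,a_n\in I$, put
\[
\kappa(z[a_1|\cdots|a_n])=(x\mapsto y_xy_{a_n}\cdots y_{a_1})\o_Az\ \in L\o M .
\]
Define $\Phi:\hat C(K)\to L\o M$, of degree $-1$, to be
$(-1)^{n(n+1)/2}\kappa$ on $C_n(A,K)$ and the inclusion on
$C^\bullet(A,M)=T\o M$. It is a variant of the map used by Wang in
\cite[\S 6]{W}.

\begin{prop}\label{Phi}
\begin{enumerate}
\item[(i)] We have $D\Phi=\Phi\hat b$, and $\Phi$ induces an isomorphism
$\uHH_n(A,K)\cong\uHH^{-1-n}(A,M)$ for all $n\in\Z$.
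\item[(ii)] Let $K'$ be left projective, $c\in C_\bullet(A,K)$ and
$f\in T\o K'$. Then $\Phi(c)f\equiv\Phi(c\cdot f)$ modulo $T\o(M\o_AK')$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Let $c=z[a_1|\cdots|a_n]$, $Y=y_{a_n}\cdots y_{a_1}$ and $F(x)=y_xY$.
By \eqref{dy}, we have $dy_x=\epsilon(x)-\sum v_iy_{xe_i}$ for all $x\in A$.
Also $(\tau F)(x)=\sum v_iF(xe_i)$. Hence
\[
(dF+\tau F)(x)=\epsilon(x)Y-y_x\,dY .
\]
For $n\ge1$, the second formula in \eqref{dy} shows that this equals
\[
y_{a_nx}y_{a_{n-1}}\cdots y_{a_1}
+\sum_{j=1}^{n-1}(-1)^{n-j}y_xy_{a_n}\cdots y_{a_ja_{j+1}}\cdots y_{a_1}.
\]
After tensoring with $z$ over $A$, the first term becomes
$\kappa(a_nz[a_1|\cdots|a_{n-1}])$. The remaining term of $D\kappa(c)$ is
\[
(-1)^n(F\o z)\tau=(-1)^n\kappa(za_1[a_2|\cdots|a_n]).
\]
Thus $D\kappa(c)=(-1)^n\kappa(bc)$, which is the equation
$D\Phi c=\Phi bc$. For $n=0$, the same computation gives
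$D\kappa(z)=\epsilon\o z+\sum e_i^*\o ze_i=N(z)$.

By Lemma \ref{vanish}(ii), $\Phi$ is an isomorphism onto $\uHH^r(A,M)$ for
all $r\ge1$ and all $K$. The sequence \eqref{omega} for $K$ splits on the
left, so it gives exact sequences of complexes on both sides of $\Phi$.
Their middle terms are acyclic, by Lemma \ref{vanish}(i) and Proposition
\ref{model}. So the assertion for $(K,r)$ is equivalent to the assertion for
$(\Omega K,r+1)$, and it holds for all $r$.

(ii) Let $f=u_1\cdots u_r\o z'$. If $r>n$, then $\Phi(c)f$ has coefficients
in $T$ and $c\cdot f=0$. If $r\le n$, then
\[
\kappa(c)f=u_1(a_1)\cdots u_r(a_r)\,\kappa((z\o z')[a_{r+1}|\cdots|a_n]).
\]
The signs in $\Phi$ for lengths $n$ and $n-r$ differ by
$(-1)^{nr+r(r-1)/2}$. By \eqref{cap} and \eqref{ident}, this is the sign in
$c\cdot f$.
\end{proof}

By the five lemma, $\Phi$ also induces an isomorphism from
$\HH_\bullet(A,K)$ to the cohomology of $(L/T)\o M$. Since $\Phi$ is natural
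in $K$ and anticommutes with the differentials $-\hat b$ and $D$, formula
\eqref{yoneda} gives
\begin{equation}\label{Phii}
\Phi(i_ax)=(-1)^{|a||x|}\Phi(x)\,a,\qquad
a\in\uHH^\bullet(A),\ x\in\uHH_\bullet(A).
\end{equation}

\subsection{The calculus of the Leavitt algebra}\label{calc}
Let $C_{\II}^\bullet(L)$ and $C^{\II}_\bullet(L)$ be the complexes of the
second kind (Appendix \ref{app}). View $\tau$ as a twisting cochain from the
coalgebra $A^*$ to $L$. Its twisted complexes are $L\o A$ and $L\o A^*$. It
lifts to a map of dg coalgebras into the completion of $\BAR L$,
\[
\gamma(\varphi)=\sum_{n\ge0}\ \sum_{i_1,\dots,i_n}
\varphi(e_{i_1}\cdots e_{i_n})\,[v_{i_1}|\cdots|v_{i_n}],
\qquad t\gamma=\tau .
\]
Precomposition with $\gamma$ is a dg algebra map
$\gamma^*:C^\bullet_{\II}(L)\to L\o A$. Likewise, $\gamma_*=1\o\gamma$ is a
chain map $L\o A^*\to C^{\II}_\bullet(L)$, and
$\gamma_*(w\cdot\gamma^*f)=\gamma_*(w)\cdot f$. The infinite sum causes no
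difficulty, since cochains have bounded arity and chains form a product.

Write $x\in L\o A$ as $x_0\o1+\sum_i\partial_x(v_i)\o e_i$. By Lemma
\ref{der}, this defines a derivation $\partial_x$ of $L$, of degree $|x|-1$.
We let it act on $L\o A$ through the first factor. Put
\begin{equation}\label{bracketL}
\{x,x'\}_L=\partial_xx'-(-1)^{(|x|-1)(|x'|-1)}\partial_{x'}x .
\end{equation}

Next, let $\nabla:L\to L\o I^*\o L$ be the derivation of degree $-1$ with
$\nabla v_i=1\o e_i^*\o1$. Modulo graded commutators, its target becomes
$L\o I^*$. Define $B_L$ on $L\o A^*=(L\o\epsilon)\oplus(L\o I^*)$ by
\[
B_L(l\o\epsilon)=\nabla l\ \text{ modulo commutators},\qquad
B_L(L\o I^*)=0 .
\]

\begin{prop}\label{Lcalc}
The pair $(H^\bullet(L\o A),H^\bullet(L\o A^*))$ is a calculus, with bracket
$\{\,,\}_L$, contraction $i^L_aw=(-1)^{|a||w|}wa$, and differential $B_L$.
\end{prop}
\begin{proof}
By Lemma \ref{der} and Proposition \ref{small}, the inclusion
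$\sigma:L\oplus\Der(L)\to C^\bullet_{\II}(L)$ and the projection
$\rho:C^{\II}_\bullet(L)\to X(L)$ are quasi-isomorphisms.

The composite $\gamma^*\sigma$ is bijective, with inverse
$x\mapsto\tilde x=x_0+\partial_xt$. By Lemma \ref{der}, the length-one part
of $X(L)$ is $L\o I^*$, with $l[l']$ corresponding to $l\,\nabla l'$. Under
this identification $\rho\gamma_*$ is the identity. Hence $\gamma^*$ and
$\gamma_*$ are quasi-isomorphisms, and we can transport the calculus of
Proposition \ref{second} along them.

They respect products and contractions. Composing $\tilde x$ with the
coderivation associated with $\tilde x'$ gives $\partial_x\circ\tilde x'$,
so $\gamma^*\{\tilde x,\tilde x'\}=\{x,x'\}_L$. Finally, $B$ raises length
by one and $B(l[\,])=1[l]$, so $\rho B=B_L\rho$.
\end{proof}

\begin{lemma}\label{compare}
\begin{enumerate}
\item[(i)] On $T\o A=C^\bullet(A,A)$, the bracket $\{\,,\}_L$ is the
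negative of the Gerstenhaber bracket.
\item[(ii)] On $\hat C(A)$, we have $B_L\Phi=\Phi\hat B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $g\in T\o A$, the operator
$f\mapsto(-1)^{(|f|-1)(|g|-1)}f\hat g$ is a derivation on $T$ and sends
$\tau$ to the $I$-component of $g$. So it is $\partial_g$. Substituting in
\eqref{bracketL} gives $\{f,g\}_L=-\{f,g\}$.

(ii) Consider first the negative half. Both $B_L$ and $\hat B$ vanish on
$T\o I^*$ and in arity zero. For $\varphi=u_1\cdots u_r\o\epsilon$ with
$r\ge1$, the Leibniz rule and rotation give
\[
B_L\varphi=\sum_{j=1}^r(-1)^{(j-1)(r-1)}\,
u_{j+1}\cdots u_ru_1\cdots u_{j-1}\o u_j .
\]
Evaluate this on $a_0[a_1|\cdots|a_{r-1}]$ using \eqref{ident}. The result
is $(-1)^{(r-1)(r-2)/2}$ times
\[
\sum_{j=1}^r(-1)^{(j-1)(r-1)}u_j(a_0)u_{j+1}(a_1)\cdots u_{j-1}(a_{r-1}).
\]
By \eqref{connes}, $\varphi\circ B$ gives $(-1)^{r(r-1)/2}$ times the same
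sum. Hence $B_L\varphi=(-1)^{r-1}\varphi\circ B$, which is $\hat B\varphi$
because $\varphi$ has homological degree $-1-r$.

Now let $c=a_0[a_1|\cdots|a_n]$. Then
$\kappa(c)(x)=y_{a_0x}y_{a_n}\cdots y_{a_1}$. Its $\epsilon$-component is
its value at $x=1$. If $a_0\in\k$, this vanishes, and so does $Bc$. If
$a_0\in I$, it is $y_{a_{n+1}}y_{a_n}\cdots y_{a_1}$, where $a_{n+1}:=a_0$.
By \eqref{dery}, $\nabla y_a=\sum y_a\nabla(v_i)y_{e_i}$. So the letter
$y_{a_j}$ contributes
\[
(-1)^{n+1-j}\sum_i\bigl(y_{a_{n+1}}\cdots y_{a_j}\nabla v_i\bigr)
\bigl(y_{e_i}y_{a_{j-1}}\cdots y_{a_1}\bigr).
\]
Interchanging the two factors introduces the sign $(-1)^{j(n+2-j)}$. The
contribution is therefore
\[
(-1)^{n+1+nj}\,\kappa(1[a_j|\cdots|a_{n+1}|a_1|\cdots|a_{j-1}]).
\]
Summing over $1\le j\le n+1$ gives $B_L\kappa(c)=(-1)^{n+1}\kappa(Bc)$,
which is the equation $B_L\Phi c=\Phi Bc$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
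Define $\{a,b\}=-\{a,b\}_L$ on $\uHH^\bullet(A)=H^\bullet(L\o A)$. This is a
Gerstenhaber bracket by Proposition \ref{Lcalc}, and it extends the usual
one by Lemma \ref{compare}(i). By \eqref{Phii} and Lemma \ref{compare}(ii),
on $\uHH_\bullet(A)$ we have
\[
i_a=(-1)^{|a|}\Phi^{-1}i_a^L\Phi,\qquad \hat B=\Phi^{-1}B_L\Phi .
\]
Since the bracket has degree $-1$, it follows that
\[
[i_a,[\hat B,i_b]]=(-1)^{|a|+|b|}\Phi^{-1}i^L_{\{a,b\}_L}\Phi
=-i_{\{a,b\}_L}=i_{\{a,b\}} .
\]
Thus we have a calculus. The map $\uHH_\bullet(A)\to\HH_\bullet(A)$ commutes
with the Connes differentials by \eqref{Bhat}. It commutes with contractions
by \eqref{Phii} and Proposition \ref{Phi}(ii).
\end{proof}

\section{Frobenius and Calabi-Yau Frobenius algebras}

\subsection{Selfadjointness}
\begin{thm}\label{adj}
Let $A$ be a Frobenius algebra over $\k$. There are pairings
$\langle\,,\rangle:\uHH_n(A)\o\uHH_{-1-n}(A)\to\k$ for all $n\in\Z$, given
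for $n\ge0$ by $\langle c,\varphi\rangle=\varphi(c)$, such that
\[
\langle i_ax,y\rangle=(-1)^{|a||x|}\langle x,i_ay\rangle,\qquad
\langle\hat Bx,y\rangle=(-1)^{|x|}\langle x,\hat By\rangle .
\]
They are perfect if $\k$ is a field.
\end{thm}
The duality itself, and the selfadjointness of contractions, are due to Eu
and Schedler \cite[\S 2.1]{ES}. We derive them again in order to fix the
signs.

\begin{proof}
The reduction of \S\ref{leavitt} preserves the Frobenius property, and we
may assume that $\eta$ preserves $I$. Thus $\eta$ acts on $L$.

For a left projective bimodule $K$, let $K^\eta=A^*\o_AK\o_AA^\vee$. Its
elements are the symbols $\lambda z\lambda^{-1}$, $z\in K$, and
$K^\eta\o_AA^*=A^*\o_AK$. The action of $\eta$ on $L$, together with
$z\mapsto\lambda z\lambda^{-1}$, gives a natural isomorphism
$\Theta:L\o K\to L\o K^\eta$. For $K=A$ or $K=A^*$, we have $K^\eta=K$
canonically, and $\Theta$ is transport of structure along $\eta$. In
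particular, $\Theta$ acts on $\hat C(A)$, commuting with $\Phi$ and
$\hat B$.

We claim that, for $a\in\uHH^\bullet(A)$, $w\in\uHH^\bullet(A,A^*)$ and
$w'\in\uHH^\bullet(A,K)$,
\begin{equation}\label{comm}
(-1)^{|a||w'|}aw'=w'a,\qquad (-1)^{|w||w'|}ww'=\Theta(w')\,w .
\end{equation}
All four expressions are natural in $K$. By \eqref{leib}, as functions of
$w'$ they commute with the connecting maps of \eqref{omega}, which are
bijective. Both equalities hold for $K=A$ and $w'=1$. So they hold in
general, by \eqref{rep}.

Proposition \ref{Phi}, with $K=A^*$, gives a functional
\[
\textstyle\int:\ \uHH^{-1}(A,A^*\o_AA^*)\cong\uHH_0(A,A^*)
\to\HH_0(A,A^*)\to\k,
\]
where the last map is evaluation at $1$. Define
$\langle x,y\rangle=(-1)^{|x|}\int\Phi(x)\Phi(y)$. For $n\ge0$, Proposition
\ref{Phi}(ii) and \eqref{cap} give $\langle c,\varphi\rangle=\varphi(c)$.
Since $|x|+|y|$ is odd, the second formula of \eqref{comm} gives
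\begin{equation}\label{sym}
\langle x,y\rangle=-\langle\Theta y,x\rangle .
\end{equation}
By \eqref{Phii} and the first formula of \eqref{comm}, we have
$a\Phi(y)=(-1)^{|a|}\Phi(i_ay)$. Hence
\[
\textstyle\langle i_ax,y\rangle
=(-1)^{|a|+|x|+|a||x|}\int\Phi(x)a\Phi(y)
=(-1)^{|a||x|}\langle x,i_ay\rangle .
\]

Now let $x\in\uHH_n(A)$ and $y\in\uHH_{-2-n}(A)$. For $n\ge0$, the formula
for $\hat B$ is \eqref{Bhat}. For $n=-1$, both sides vanish. For $n\le-2$,
apply the first case to $\Theta y$ and use \eqref{sym}:
\[
\langle\hat Bx,y\rangle=-\langle\Theta y,\hat Bx\rangle
=-(-1)^n\langle\hat B\Theta y,x\rangle=(-1)^n\langle x,\hat By\rangle .
\]

Finally, let $\k$ be a field. For $n\ge1$, the pairing is that between the
homology of a complex and of its dual. For $n=0$, it pairs the kernel and
cokernel of $N:\HH_0(A)\to\HH_0(A)^*$. These have equal dimension, and every
functional on the kernel extends to $\HH_0(A)$, so the pairing is perfect.
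For $n<0$, use \eqref{sym}.
\end{proof}

\begin{cor}\label{per}
If $A$ is a periodic Frobenius algebra, the calculus constructed in
\cite[\S 2.3]{ES} by localization is that of Theorem \ref{main}. In
particular, its differential is given by \eqref{Bhat} and is selfadjoint.
\end{cor}
\begin{proof}
The two calculi have the same product and contraction, and both agree with
the usual calculus in large degrees. Let $\pi\in\uHH^\bullet(A)$ be
invertible of positive degree. The Leibniz rule determines the bracket from
its values in large degrees. Identity \eqref{cartan} with $a=b=\pi$
expresses $Bi_\pi^2$ in terms of $i_\pi Bi_\pi$, $i_\pi^2B$ and
$i_{\{\pi,\pi\}}$. So it determines $B$ by descending induction on the
homological degree.
\end{proof}

\subsection{The BV structure}
For a finite algebra $A$, call $\omega\in\uHH_m(A)$ a \emph{fundamental
class} if $a\mapsto i_a\omega$ is a bijection
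$\uHH^\bullet(A)\to\uHH_{m-\bullet}(A)$.

\begin{thm}\label{bv}
Let $A$ be a finite algebra over a commutative ring $\k$.
\begin{enumerate}
\item[(i)] If $\omega$ is a fundamental class, then
$i_{\Delta a}\,\omega=\hat B\,i_a\omega$ defines a BV differential $\Delta$
on $\uHH^\bullet(A)$.
\item[(ii)] If $A$ is CY Frobenius of dimension $m\in\Z$, then it has a
fundamental class $\omega\in\uHH_m(A)$. For any such class, the form
$(a,b)=\langle\omega,i_{ab}\,\omega\rangle$, defined for $|a|+|b|=2m+1$,
satisfies
\[
(ab,c)=(a,bc),\qquad(\Delta a,b)=(-1)^{|a|}(a,\Delta b).
\]
It is perfect if $\k$ is a field, so that $\uHH^\bullet(A)$ is then a BV
Frobenius algebra in the sense of \cite{ES}.
\end{enumerate}
\end{thm}
\begin{proof}
(i) This is the standard passage from a calculus to a BV algebra
\cite{G,ES}. Clearly $\Delta^2=0$. Applying \eqref{cartan} to $\omega$ gives
\[
\{a,b\}=a\bigl(\Delta b-(-1)^{|b|}b\,\Delta1\bigr)
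-(-1)^{|a|(|b|+1)}\bigl(\Delta(ba)-(-1)^{|b|}b\,\Delta a\bigr),
\]
which is \eqref{bvid} by graded commutativity.

(ii) Tensoring $A^\vee\simeq\Omega^{m+1}A$ with $A^*$ gives
$A\simeq\Omega^{m+1}A^*$. Hence
$\uHH^{\bullet}(A)\cong\uHH^{\bullet-m-1}(A,A^*)$ as right
$\uHH^\bullet(A)$-modules. By \eqref{Phii}, the image of $1$ corresponds
under $\Phi$ to a fundamental class.

Invariance of the form is immediate. By Theorem \ref{adj}, we have
$(a,b)=(-1)^{m|a|}\langle i_a\omega,i_b\omega\rangle$. So the form is
perfect over a field, and for any $\k$,
\[
(\Delta a,b)=(-1)^{m(|a|+1)}\langle\hat Bi_a\omega,i_b\omega\rangle
=(-1)^{m|a|+|a|}\langle i_a\omega,\hat Bi_b\omega\rangle
=(-1)^{|a|}(a,\Delta b).\qedhere
\]
\end{proof}

\section{Examples and complements}

\subsection{Examples}
\begin{exam}
A symmetric algebra over any commutative ring is CY Frobenius of dimension
$-1$. In particular, $\uHH^\bullet(\Z[G])$ is a BV algebra with selfadjoint
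differential for every finite group $G$. By \cite[\S 5]{ES}, this algebra is
periodic only if all abelian subgroups of $G$ are cyclic.
\end{exam}

\begin{exam}
For Dynkin preprojective algebras over a field, and their central extensions
over $\mathbb C$, selfadjointness was checked in \cite{ES} by computing
$\Delta$ explicitly. Theorem \ref{bv} explains these computations. It also
applies to Dynkin preprojective algebras over every commutative ring.
\end{exam}

\begin{exam}\label{gor}
Let $\k$ be a field and $A$ a finite algebra with $A^*\cong A[m+1]$ in the
singularity category of $A^e$. The functor $L\o-$ is exact and sends
projective bimodules to acyclic complexes. So $H^\bullet(L\o-)$ is a functor
from that category to right $\uHH^\bullet(A)$-modules. Hence $A$ has a
fundamental class, and $\uHH^\bullet(A)$ is a BV algebra.

For instance, Amiot and Oppermann \cite{AO} show that a finite-dimensional
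$3$-preprojective algebra $A$ is Gorenstein and satisfies
$\RHom_{A^e}(A,A^e)[4]\cong A$ in the singularity category of $A^e$.
Tensoring with $A^*$ gives the above condition with $m=3$. These algebras
are usually not Frobenius.
\end{exam}

For $m\ne-1$, we do not know a CY \emph{Frobenius} algebra of dimension $m$
which is not periodic. For the periodic ones, the new assertion in Theorem
\ref{bv} is selfadjointness.

\subsection{The class $\Delta(1)$}\label{unit}
Many authors require $\Delta(1)=0$ in the definition of a BV algebra. Here
this means $\hat B\omega=0$, a condition which depends on $\omega$.

For example, let $A=\mathbb F_2[x]/(x^2)$. It is symmetric and
$\Omega A\cong A$, so it is CY Frobenius of dimension $0$. The differential
of $\hat C(A)$ vanishes, and both $1$ and $1+x$ are fundamental classes in
$\uHH_0(A)=A$. But $\hat B(1)=0$, while $\hat B(1+x)=1[x]\neq0$. A similar
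dependence on choices appears in \cite{JM}.

\begin{prop}
Let $A$ be Frobenius, with fundamental class $\omega\in\uHH_m(A)$. Then
$\Delta(1)=0$ in each of the following cases:
\begin{enumerate}
\item[(i)] $m=-1$;
\item[(ii)] $A$ is nonnegatively graded, $\lambda$ is supported in a single
degree $s>0$, and $\omega$ is homogeneous.
\end{enumerate}
\end{prop}
\begin{proof}
Case (i) is immediate from \eqref{Bhat}. In case (ii), $\Delta$ preserves
the internal degree, so $\Delta(1)$ has internal degree zero. By Proposition
\ref{Phi}, $\uHH^{-1}(A)\cong\uHH_0(A,A^\vee)$. This is a subquotient of
$A^\vee=A\lambda^{-1}$, which lies in internal degrees at least $s$.
\end{proof}

We have not been able to settle the general case.

\begin{ques}
Does every CY Frobenius algebra have a fundamental class with
$\hat B\omega=0$?
\end{ques}

\appendix
\section{Hochschild complexes of the second kind}\label{app}
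\numberwithin{equation}{section}
\setcounter{equation}{0}
Let $R$ be a dg $\k$-algebra and $\bar R=R/\k$. Following \cite{PP}, put
\[
C^\bullet_{\II}(R)=\bigoplus_{n\ge0}\Hom((s\bar R)^{\o n},R),\qquad
C_\bullet^{\II}(R)=\prod_{n\ge0}R\o(s\bar R)^{\o n},
\]
with the usual formulas for the differentials. Sums and products are taken
in graded modules. We call $n$ the arity of a cochain, or the length of a
chain.

\begin{prop}\label{second}
The usual product, bracket, contraction and Connes differential make the
cohomologies of these two complexes a calculus.
\end{prop}
\begin{proof}
For the ordinary complexes, in which sum and product are interchanged, this
is the theorem of Daletskii, Gelfand and Tsygan \cite{DGT}; see
\cite{Ge,Ts} for dg algebras. It is proved by explicit homotopies for the
Gerstenhaber identities, for $\mathcal L_f=[B,i_f]$, and for
$[i_f,\mathcal L_g]=i_{\{f,g\}}$. Each homotopy is a signed sum of
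operations which insert the given cochains, and possibly a unit, into a
word and rotate it. These formulas hold over any $\k$.

If the given cochains have bounded arity, then so do the resulting cochains,
and the resulting operators on chains change length by a bounded amount. So
all operations and homotopies restrict to $C^\bullet_{\II}(R)$ and extend
continuously to $C^{\II}_\bullet(R)$, where they satisfy the same
identities.
\end{proof}

Write the differentials as $d+b$, where $d$ comes from the differential of
$R$ and $b$ from its multiplication. The cochains of arity zero, together
with the $b$-closed cochains of arity one, form a subcomplex
$R\oplus\Der(R)$ of $C^\bullet_{\II}(R)$. Dually, dividing
$C^{\II}_\bullet(R)$ by the chains of length at least two and their
$b$-boundaries gives a quotient complex $X(R)$. This is the Hochschild part
of the $X$-complex of Cuntz and Quillen \cite{CQ}. Its length-one part is
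the commutator quotient of $\ker(R\o R\to R)$, suitably shifted.

\begin{prop}\label{small}
Suppose that $\ker(R\o R\to R)\cong R\o V\o R$ as graded bimodules, for some
graded $\k$-module $V$. Then the maps
$R\oplus\Der(R)\to C^\bullet_{\II}(R)$ and $C^{\II}_\bullet(R)\to X(R)$ are
quasi-isomorphisms.
\end{prop}
\begin{proof}
The complex $R\o V\o R\to R\o R$ is a $\k$-split resolution of the graded
algebra $R$ by relatively free bimodules. So it is homotopy equivalent to
the bar resolution. Therefore $b$ is exact on the cokernel of the first map
and on the kernel of the second.

A cocycle in the cokernel has a component of highest arity. This component
is $b$-closed, hence $b$-exact. Subtracting a coboundary lowers the highest
arity, and the process terminates. A cycle in the kernel has a component of
lowest length, which is likewise $b$-exact. Subtracting a boundary raises
the lowest length, and the process converges in the product.
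\end{proof}

\end{document}
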